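\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title{Short Proofs of the LDP and CLT for SPDEs with Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galeati and Luo proved large deviation principles and quantitative central limit
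theorems for the diffusive scaling limit of stochastic transport equations and of
stochastic 2D Euler equations. We give shorter proofs of their four main theorems.
Both large deviation principles, lower bounds included, follow from one exponential
martingale inequality applied to the solution together with its truncations. No
variational representation, controlled SPDE or $\Gamma$-convergence is needed, and the
result is uniform on bounded sets of $L^2$. For the Euler fluctuations, one bilinear
estimate gives a rate whose exponent is more than twice the original one.
\end{abstract}

\tableofcontents

\section{Introduction}

Transport noise spread over many small scales acts on the large scales as a viscosity.
Consider, on $[0,T]\times\T^d$ with $d\geq2$, the equation
\begin{equation}\label{spde}
\d u^n+V(u^n)\cdot\nabla u^n\,\d t+\sqrt{\eps_n}\circ\d W^n\cdot\nabla u^n=0
\end{equation}
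in one of two cases:
\begin{itemize}
\item[(T)] $V(u)=b$ is a given vector field (linear transport);
\item[(E)] $d=2$ and $V(u)=K*u$, where $K$ is the Biot--Savart kernel (Euler equations).
\end{itemize}
For the noise described below, the It\^o corrector is $\Delta u^n$ and $\eps_n\to0$. The
solutions converge to the solution $\bar u$ of
$\partial_t\bar u+V(\bar u)\cdot\nabla\bar u=\Delta\bar u$, see \cite{Gal,FGL1}. Galeati
and Luo \cite{GL} proved a central limit theorem (CLT) for this convergence, and a large
deviation principle (LDP) governed by the skeleton equation
\begin{equation}\label{skel}
\partial_t u+(V(u)+g)\cdot\nabla u=\Delta u,\qquad u|_{t=0}=u_0 .
\end{equation}
Our purpose is to prove these results more simply.

The main obstacle in the LDP is a mismatch of regularity. For $L^2$ data, \eqref{spde}
only gives a bound in $L^\infty_tL^2_x$, whereas uniqueness for \eqref{skel} is available
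for solutions in $L^2_tH^1_x$. In \cite{GL} the LDP is therefore first proved for bounded
data, by the weak convergence method. It is then extended to $L^2$ data in case (T), using
linearity, stability estimates and $\Gamma$-convergence.

We remove the obstacle by keeping track of the truncations of $u^n$. They are bounded and
are transported by the same velocity as $u^n$. Their limits are thus bounded solutions of
an advection-diffusion equation, and so obey the energy inequality. The resulting $H^1$
bound does not depend on the truncation level, and the limit of $u^n$ inherits it. After
this, one elementary estimate (Proposition \ref{key}) gives both halves of the LDP, for
both equations at once.

\subsection{The noise and the notion of solution}\label{sec:noise}

Fix $\alpha\in(0,d/2)$. Let $\cH^\alpha$ be the space of divergence free, mean zero vector
fields with $\|g\|_{\cH^\alpha}^2=\sum_k|k|^{2\alpha}|\hat g(k)|^2<\infty$, and let $W$ be a
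cylindrical Wiener process on it. Its covariance $Q$ is the Leray projection composed with
the multiplier $|k|^{-2\alpha}$. Let $\Pi_n$ be the projection on the modes $|k|\leq n$
and set $W^n=\Pi_nW$. The number $\eps_n$ is chosen so that the It\^o corrector in
\eqref{spde} is $\Delta u^n$; then $\eps_n\asymp n^{2\alpha-d}$.

Let $\HH=L^2_t\cH^\alpha$, with inner product $(\cdot,\cdot)$. For a predictable process
$a$ with paths in $\HH$, write $W(a)=\int_0^T(a_t,\d W_t)_{\cH^\alpha}$. Then
\begin{equation}\label{expmart}
\E\exp\big(W(a)-\tfrac12\|a\|_\HH^2\big)\leq1 .
\end{equation}
For an $L^2$ vector field $v$ we have $\<v,g\>=(Qv,g)_{\cH^\alpha}$ and
$\|Qv\|_{\cH^\alpha}\lesssim\|v\|_{H^{-\alpha}}$. For a predictable one,
$\int_0^T\<v_t,\d W^n_t\>=W(\Pi_nQv)$.

In case (T) we always assume that $b\in L^2_{t,x}$ and that
$\lambda_t:=\|\nabla\cdot b_t\|_{L^\infty}$ is integrable on $[0,T]$. In case (E) we put
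$b=0$ and $\lambda=0$, and initial data have mean zero. Let $C_b=\exp\|\lambda\|_{L^1}$,
and let $\Theta_j(r)=(r\wedge j)\vee(-j)$ be the truncation at level $j$.

\begin{definition}
A \emph{weak solution} of \eqref{spde} is an adapted process $u^n$, weakly continuous in
$L^2$, such that almost surely $\sup_t\|u^n_t\|_{L^2}\leq C_b\|u^n_0\|_{L^2}$ and $v=u^n$
satisfies
\begin{equation}\label{weak}
\<v_t,\varphi\>=\<v_0,\varphi\>
+\int_0^t\big\<v_s,\Delta\varphi+\nabla\cdot(V(u^n_s)\varphi)\big\>\,\d s
+\sqrt{\eps_n}\int_0^t\<v_s\nabla\varphi,\d W^n_s\>
\end{equation}
for all $t$ and all smooth $\varphi$. It is \emph{renormalized} if \eqref{weak} also holds
for $v=\Theta_j(u^n)$, $j\geq1$.
\end{definition}

Initial data are deterministic, and the stochastic basis may depend on $n$. The solutions
in the LDPs of \cite{GL} are renormalized, because they have the form
$u^n_t=u_0\circ(\Phi^n_t)^{-1}$, where $\Phi^n$ is the stochastic flow of the velocity in
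\eqref{spde}.
\begin{itemize}
\item In case (T), $b$ is taken there in the Krylov--R\"ockner class
\begin{equation}\label{KR}
b\in L^q_tL^p_x,\qquad \gamma:=\frac2q+\frac dp<1 ,
\end{equation}
and the formula gives the solution for every $u_0\in L^2$ (\cite{Z10,Z11}; see also
\cite[Section 2.2]{GL}). So $\Theta_j(u^n)$ is the solution with datum $\Theta_j(u_0)$.
\item In case (E), $u_0$ is bounded, and the unique bounded solution has this form with a
measure preserving flow \cite{BFM}. Integrating It\^o's formula for $\varphi(\Phi^n_t(x))$
against $\Theta_j(u_0(x))\,\d x$ gives \eqref{weak} for $\Theta_j(u^n)$.
\end{itemize}

A distributional solution of \eqref{skel} is called \emph{parabolic} if it is weakly
continuous in $L^2$ and lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$. The rate function is
\begin{equation}\label{rate}
I_{u_0}(u)=\inf\big\{\tfrac12\|g\|_\HH^2:\ u\text{ is a parabolic solution of \eqref{skel}}\big\},
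\qquad\inf\emptyset=\infty .
\end{equation}
The limit $\bar u$ is the parabolic solution with $g=0$.

\subsection{Main results}

Theorems \ref{T1}--\ref{T4} contain Theorems 1.1--1.4 of \cite{GL}, in the same order. They
also contain the refined versions proved in Sections 2 and 3 of that paper; for the LDPs
see Theorem \ref{ldp} and Section \ref{sec:remarks}.

\subsubsection{Stochastic transport equations}

In case (T) we write $f^n,\bar f$ for $u^n,\bar u$.

\begin{theorem}\label{T1}
Let $f^n$ be renormalized solutions with datum $f_0\in L^2$. For every $\delta>0$, they
satisfy the LDP in $C^0_tH^{-\delta}$ with speed $\eps_n$ and good rate function $I_{f_0}$.
\end{theorem}

Let $X^n=(f^n-\bar f)/\sqrt{\eps_n}$. The limit $X$ solves
$\d X+b\cdot\nabla X\,\d t+\d W\cdot\nabla\bar f=\Delta X\,\d t$, $X_0=0$. As in \cite{GL},
this means that for every $t$ and every smooth $\varphi$,
\begin{equation}\label{defX}
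\<X_t,\varphi\>=\int_0^t\<\bar f_r\nabla\psi_r,\d W_r\>,
\end{equation}
where $\psi\in L^2(0,t;C^1)$ solves
\begin{equation}\label{dual}
\partial_r\psi+\Delta\psi+\nabla\cdot(b\psi)=0,\qquad\psi_t=\varphi .
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{KR} and $\nabla\cdot b\in L^q_tL^p_x$. Let $f^n$ be weak solutions with datum
$f_0\in L^2$. If $0<\delta<\alpha\wedge(1-\gamma)$ and $s>d/2+\delta$ (for instance
$s=d/2+1$), then
\[
\sup_{t\leq T}\E\|X^n_t-X_t\|_{H^{-s}}^2\lesssim n^{-2\delta(1-2\alpha/d)}\|f_0\|_{L^2}^2 .
\]
\end{theorem}

\subsubsection{Stochastic 2D Euler equations}

In case (E) we write $\xi^n,\bar\xi$ for $u^n,\bar u$.

\begin{theorem}\label{T3}
Let $\xi^n$ be renormalized solutions with datum $\xi_0\in L^2$, for instance the unique
bounded solutions when $\xi_0\in L^\infty$. For every $\delta>0$, they satisfy the LDP in
$C^0_tH^{-\delta}$ with speed $\eps_n$ and good rate function $I_{\xi_0}$.
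\end{theorem}

Let $\Xi^n=(\xi^n-\bar\xi)/\sqrt{\eps_n}$, and let $\Xi$ be the mild solution, on the same
stochastic basis, of
\begin{equation}\label{defXi}
\d\Xi+\big[(K*\Xi)\cdot\nabla\bar\xi+(K*\bar\xi)\cdot\nabla\Xi\big]\d t
+\d W\cdot\nabla\bar\xi=\Delta\Xi\,\d t,\qquad\Xi_0=0 .
\end{equation}

\begin{theorem}\label{T4}
Let $\xi^n$ be any weak solutions with datum $\xi_0\in L^2$. For $0\leq\beta<\alpha$ and
$\eps>0$,
\[
\sup_{t\leq T}\E\|\Xi^n_t-\Xi_t\|_{H^{\beta-1}}^2\leq
C\,n^{-2\min(\alpha-\beta,\,1-\alpha)+\eps},
\]
where $C$ depends only on $\alpha,\beta,\eps,T$ and $\|\xi_0\|_{L^2}$.
\end{theorem}

In $H^{-1}$ the exponent is $2\min(\alpha,1-\alpha)$, against $\alpha(1-\alpha)$ in \cite{GL}.

\subsection{Relations with earlier work}

\textit{Large deviations.} The proof in \cite{GL} rests on the weak convergence method of
Budhiraja, Dupuis and Maroulas \cite{BDM}. So do the later results on transport noise in
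\cite{LL,CLP}. The second of these treats a different, zero-noise limit, in which
renormalized solutions also appear. We return to an older scheme, with exponential
martingales for the upper bound and a change of measure for the lower bound. It is familiar
from Kipnis, Olla and Varadhan \cite{KOV}, and was used for conservative SPDEs by Mariani
\cite{Mar}; see also \cite{GHW}. What we add is the use of the truncations as extra
coordinates, which supplies the energy estimate that this scheme requires.

\textit{Rough drifts.} Renormalization is due to DiPerna and Lions \cite{DL}. For divergence
free $L^2_{t,x}$ drifts it is known that bounded solutions are parabolic and that parabolic
solutions are unique; see \cite{GL}, and Bonicatto, Ciampa and Crippa \cite{BCC} with the
references there. Lemma \ref{energy} is a variant of these facts, and its proof is close to
the uniqueness proof in \cite{BCC}.

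\textit{Fluctuations.} Our proof of Theorem \ref{T2} follows the duality argument of
\cite{GL}; only the analysis of \eqref{dual} is shortened. The use of mild formulations for
the Euler equations comes from \cite{FGL2,GL}, and lattice sums like those in
Lemma \ref{conv} appear in \cite{GL,LT}. The simplification in Theorem \ref{T4} comes from
symmetrizing the nonlinearity, so that the classical estimate of Fujita--Kato type
\cite{FK} applies. It replaces the three transport estimates used in \cite{GL}, as well as
the quantitative law of large numbers that \cite{GL} takes from \cite{FGL2}.

\subsection{Notation and standard facts}

We write $\<\cdot,\cdot\>$ for the $L^2$ pairing, $e_k(x)=e^{2\pi ik\cdot x}$,
$\<k\>=(1+|k|^2)^{1/2}$ and $P_\tau=e^{\tau\Delta}$. Constants in $\lesssim$ never depend on
$n$. Section \ref{sec:clt} uses the heat kernel bounds
\begin{equation}\label{heat}
\|P_\tau\|_{H^s\to H^{s+r}}\lesssim\tau^{-r/2},\qquad
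\|P_\tau\|_{L^p\to C^{1+\theta}}\lesssim\tau^{-(1+\theta+d/p)/2}
\end{equation}
for $\tau\leq T$, $r\geq0$ and $0\leq\theta<1$. It also uses two textbook product rules
(cf. \cite[Chapter 2]{BCD}):
\begin{align}
\|uv\|_{H^{-\delta}}&\lesssim\|u\|_{C^\theta}\|v\|_{H^{-\delta}}
&&(0<\delta<\theta<1),\label{prod1}\\
\|uv\|_{H^{2\beta-1}}&\lesssim\|u\|_{H^\beta}\|v\|_{H^\beta}
&&(d=2,\ 0<\beta<1).\label{prod2}
\end{align}

\medskip\noindent\textbf{Structure of the paper.} Section \ref{sec:ldp} proves both LDPs and
Section \ref{sec:clt} both CLTs. Two linear estimates needed for the CLTs are proved in the
Appendix. No lemma of \cite{GL} is used.

\section{Large Deviation Principles}\label{sec:ldp}

Theorems \ref{T1} and \ref{T3} are special cases of the following statement.

\begin{theorem}\label{ldp}
Consider case {\rm(T)} or {\rm(E)}, and let $\delta>0$.
\begin{itemize}
\item[\rm(i)] If $u^n$ are renormalized solutions with data $u^n_0\rightharpoonup u_0$ in
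$L^2$, they satisfy the LDP in $C^0_tH^{-\delta}$ with speed $\eps_n$ and good rate function
$I_{u_0}$.
\item[\rm(ii)] Let $\mathcal K\subset L^2$ be bounded, and for each $n$ and $z\in\mathcal K$
let $u^{n,z}$ be a renormalized solution with datum $z$. For every bounded continuous $G$
on $C^0_tH^{-\delta}$,
\[
\lim_{n\to\infty}\sup_{z\in\mathcal K}
\Big|\eps_n\log\E\,e^{-G(u^{n,z})/\eps_n}+\inf(G+I_z)\Big|=0 .
\]
\end{itemize}
\end{theorem}

\subsection{The skeleton equation}

\begin{lemma}\label{energy}
Let $U,F\in L^2_{t,x}$ be vector fields with $\|\nabla\cdot U_t\|_{L^\infty}\leq\lambda_t$.
Let $w\in L^\infty_tL^2_x$ be weakly continuous and solve
$\partial_tw+U\cdot\nabla w=\Delta w+\nabla\cdot F$. If $w$ is bounded or belongs to
$L^2_tH^1_x$, then
\begin{equation}\label{en}
\|w_t\|_{L^2}^2+\int_0^t\|\nabla w_s\|_{L^2}^2\,\d s\leq\|w_0\|_{L^2}^2
+\int_0^t\big(\lambda_s\|w_s\|_{L^2}^2+\|F_s\|_{L^2}^2\big)\,\d s .
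\end{equation}
\end{lemma}

\begin{proof}
A superscript $\kappa$ denotes the application of $P_\kappa$. The function $w^\kappa$ is
smooth in space and absolutely continuous in time. Suppose first that $w$ is bounded, and
write $U\cdot\nabla w=\nabla\cdot(Uw)-(\nabla\cdot U)w$. Testing the equation for $w^\kappa$
with $w^\kappa$ gives
\[
\|\nabla w^\kappa\|_{L^2_{t,x}}^2\leq\|w_0\|_{L^2}^2+\|Uw-F\|_{L^2_{t,x}}^2
+2\int_0^T\lambda_s\|w_s\|_{L^2}^2\,\d s .
\]
So $w\in L^2_tH^1_x$ in both cases, and $U\cdot\nabla w\in L^1_{t,x}$.

Let $S_j(r)=2\int_0^r\Theta_j$, so that $0\leq S_j(r)\uparrow r^2$. Testing with
$2\Theta_j(w^\kappa)$ and using Young's inequality,
\[
\int_{\T^d}S_j(w^\kappa_t)+\int_0^t\|\nabla\Theta_j(w^\kappa)\|_{L^2}^2\leq\|w_0\|_{L^2}^2
+\int_0^t\|F\|_{L^2}^2-2\int_0^t\<(U\cdot\nabla w)^\kappa,\Theta_j(w^\kappa)\> .
\]
As $\kappa\to0$, $(U\cdot\nabla w)^\kappa$ converges in $L^1_{t,x}$ and $\Theta_j(w^\kappa)$
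converges boundedly in measure. Hence the last term tends to
\[
-\int_0^t\<U,\nabla S_j(w)\>=\int_0^t\<\nabla\cdot U,S_j(w)\>\leq\int_0^t\lambda\|w\|_{L^2}^2 .
\]
Let $\kappa\to0$ and then $j\to\infty$, using lower semicontinuity on the left.
\end{proof}

For $R>0$, let $\cE_R$ be the set of weakly continuous paths in the closed ball of radius
$R$ of $L^2$. On this ball the $H^{-\delta}$ topology is the weak topology, and is compact.
Thus $\cE_R$ is a closed subset of $C^0_tH^{-\delta}$. By the Arzel\`a--Ascoli theorem, a
subset of $\cE_R$ is relatively compact as soon as each Fourier coefficient is
equicontinuous on it. For $u,v\in\cE_R$ and smooth $\varphi$ we have
\begin{equation}\label{drift}
\big|\<v_t,\Delta\varphi+\nabla\cdot(V(u_t)\varphi)\>\big|
\lesssim_{R,\varphi}1+\|b_t\|_{L^2}+\lambda_t\in L^1(0,T).
\end{equation}
For smooth $\psi$ on $[0,T]\times\T^d$ with $\psi_T=0$, define
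\[
\ell(u,v;\psi)=-\<v_0,\psi_0\>
-\int_0^T\big\<v,\partial_t\psi+\Delta\psi+\nabla\cdot(V(u)\psi)\big\>\,\d t,
\qquad a(v;\psi)=Q(v\nabla\psi)\in\HH .
\]
Both are bounded and continuous functions of $(u,v)\in\cE_R^2$, the second for the norm of
$\HH$. Indeed, $K*:L^2\to L^2$ and $Q:L^2\to\cH^\alpha$ are compact operators (the latter
because $\alpha>0$), and dominated convergence applies in time. By definition,
\begin{equation}\label{equiv}
\partial_tv+(V(u)+g)\cdot\nabla v=\Delta v\quad\Longleftrightarrow\quad
\ell(u,v;\psi)=(a(v;\psi),g)\ \text{ for all }\psi .
\end{equation}

\begin{corollary}\label{uniq}
For $u_0\in L^2$ and $g\in\HH$, equation \eqref{skel} has at most one parabolic solution.
If $\mathcal K\subset L^2$ is weakly compact and $L<\infty$, then
$\bigcup_{z\in\mathcal K}\{I_z\leq L\}$ is compact in $C^0_tH^{-\delta}$.
\end{corollary}

\begin{proof}
The difference $w=u-u'$ of two solutions solves the equation of Lemma \ref{energy} with
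$U=V(u)+g$ and $w_0=0$. In case (T), $F=0$. In case (E), $F=-u'\,(K*w)$, and
$H^1\subset L^4$ gives $\|F\|_{L^2}\lesssim\|u'\|_{H^1}\|w\|_{L^2}$. Gronwall's lemma gives
$w=0$.

Next, let $u^m$ be parabolic solutions with data in $\mathcal K$ and controls satisfying
$\frac12\|g^m\|_\HH^2\leq L+1/m$. By \eqref{en} and Gronwall's lemma, they are bounded in
$L^2_tH^1_x$ and lie in some $\cE_R$. Their Fourier coefficients are equicontinuous, by
\eqref{drift} and the bound on $g^m$. Along a subsequence, $u^m\to u$ in $\cE_R$ and
$g^m\rightharpoonup g$. Then $u\in L^2_tH^1_x$, $u_0\in\mathcal K$ and
$\frac12\|g\|_\HH^2\leq L$, and \eqref{equiv} passes to the limit.
\end{proof}

\subsection{Adjoining the truncations}

Let $u^n$ be as in Theorem \ref{ldp}(i), and choose $R\geq C_b\sup_n\|u^n_0\|_{L^2}$. We may
assume $\eps_n\leq1$. Define the closed subset
\[
\cX=\big\{x=(v^j)_{j\geq0}:\ v^j\in\cE_R,\ \ \|v^j_t\|_{L^\infty}\leq j\ \text{ and }\
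\|v^j_t-v^0_t\|_{L^1}\leq R^2/j\ \text{ for all }t\text{ and }j\geq1\big\}
\]
of the countable product of copies of $\cE_R$. Since $|r-\Theta_j(r)|\leq r^2/j$, the random
variable
\[
x^n=\big(u^n,\Theta_1(u^n),\Theta_2(u^n),\dots\big)
\]
takes values in $\cX$. For a sequence $\Psi=(\psi^j)_{j\geq0}$ of test functions, only
finitely many of them nonzero, put
\[
\ell_\Psi(x)=\sum_j\ell(v^0,v^j;\psi^j),\qquad a_\Psi(x)=\sum_ja(v^j;\psi^j).
\]
These are linear in $\Psi$, and bounded and continuous in $x$. Equation \eqref{weak}, with
time dependent test functions, reads
\begin{equation}\label{mart}
\ell_\Psi(x^n)=\sqrt{\eps_n}\;W\big(\Pi_na_\Psi(x^n)\big).
\end{equation}

The next lemma is the reason for introducing $\cX$.

\begin{lemma}\label{parab}
Let $x\in\cX$ and $h\in\HH$ satisfy $\ell_\Psi(x)=(a_\Psi(x),h)$ for all $\Psi$. Then $v^0$
is a parabolic solution of the skeleton equation with control $h$.
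\end{lemma}

\begin{proof}
By \eqref{equiv}, every $v^j$ solves the advection-diffusion equation with drift $V(v^0)+h$.
For $j\geq1$ it is bounded, so \eqref{en} gives
$\|\nabla v^j\|_{L^2_{t,x}}^2\leq R^2(1+\|\lambda\|_{L^1})$. Since $v^j\to v^0$ in
$L^1_{t,x}$, the same bound holds for $v^0$.
\end{proof}

\begin{lemma}\label{tight}
For every $L>0$ there is a compact set $C\subset\cX$ with
$\P(x^n\notin C)\leq e^{-L/\eps_n}$ for all $n$.
\end{lemma}

\begin{proof}
Enumerate by $i\geq1$ the pairs $(j,\varphi)$, where $j\geq0$ and $\varphi$ belongs to the
real trigonometric basis. Let $M^{n,i}$ be the martingale term in \eqref{weak} for the $j$-th
coordinate of $x^n$ and the test function $\varphi$. Its bracket grows at rate at most
$c_i\eps_n$ for some constant $c_i>0$, so
\[
\P\big(|M^{n,i}_t-M^{n,i}_s|>r\big)\leq2\exp\Big(-\frac{r^2}{2c_i\eps_n|t-s|}\Big).
\]
Put $r_{i,m}^2=2c_iT2^{-m}(L+i+2m+1)$. The probability that some $M^{n,i}$ has an increment
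of size larger than $r_{i,m}$ over one of the $2^m$ dyadic subintervals of $[0,T]$ of some
generation $m\geq1$ is at most
\[
\sum_{i,m\geq1}2^{m+1}e^{-(L+i+2m+1)/\eps_n}\leq e^{-L/\eps_n}.
\]
Outside this event, each $M^{n,i}$ has a deterministic modulus of continuity independent of
$n$, because $\sum_mr_{i,m}<\infty$. By \eqref{drift}, so does each Fourier coefficient of
each coordinate of $x^n$. These moduli define a compact set $C$.
\end{proof}

\subsection{Proof of the large deviation principles}

For a deterministic $g\in\HH$, define the probability measure
\[
\d\P^g_n=\exp\Big(\frac{W(g)}{\sqrt{\eps_n}}-\frac{\|g\|_\HH^2}{2\eps_n}\Big)\,\d\P .
\]
As $W(g)$ is Gaussian with variance $\|g\|_\HH^2$, H\"older's inequality gives, for every
event $A$ and every $p>1$,
\begin{equation}\label{holder}
\P^g_n(A)\leq\P(A)^{1-1/p}\exp\Big(\frac{(p-1)\|g\|_\HH^2}{2\eps_n}\Big).
\end{equation}

\begin{proposition}\label{key}
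Let $g\in\HH$, let $F\subset C^0_tH^{-\delta}$ be closed, and let $0\leq L<\infty$. Suppose
that
\[
\limsup_{n\to\infty}\eps_n\log\P^g_n(u^n\in F)\geq-L .
\]
Then $F$ contains a parabolic solution of the skeleton equation with datum $u_0$ and some
control $h$ such that $\frac12\|h-g\|_\HH^2\leq L$.
\end{proposition}

\begin{proof}
For Borel sets $A\subset\cX$ write $\rho(A)=\limsup_n\eps_n\log\P^g_n(x^n\in A)$, so that
$\rho(A\cup A')=\rho(A)\vee\rho(A')$. By Lemma \ref{tight} and \eqref{holder} with $p=2$,
there is a compact set $C$ with $\rho(\cX\setminus C)<-L$. Hence
$\rho(C\cap\{v^0\in F\})\geq-L$. By compactness, there is a point $x=(v^j)_j$ with
$v^0\in F$ such that
\[
\rho(O)\geq-L\quad\text{for every open neighbourhood $O$ of $x$.}
\]
Since $u^n_0\rightharpoonup u_0$, this forces $v^0_0=u_0$.

Fix $\Psi$ and consider the continuous function
$J=\ell_\Psi-(a_\Psi,g)-\frac12\|a_\Psi\|_\HH^2$ on $\cX$. Let $a=a_\Psi(x^n)$, and apply
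\eqref{expmart} to $(\Pi_na+g)/\sqrt{\eps_n}$. By \eqref{mart},
\[
1\geq\E^g_n\exp\Big(\frac{\ell_\Psi(x^n)-(a,\Pi_ng)-\frac12\|\Pi_na\|_\HH^2}{\eps_n}\Big)
\geq\E^g_n\exp\Big(\frac{J(x^n)-\eta_n}{\eps_n}\Big),
\]
where $\eta_n=\|\Pi_ng-g\|_\HH\,\sup_\cX\|a_\Psi\|_\HH\to0$. Chebyshev's inequality gives
$\inf_OJ\leq-\rho(O)\leq L$. Shrinking $O$, we get $J(x)\leq L$.

Now replace $\Psi$ by $s\Psi$ and optimize over real $s$. This yields
\[
\big|\ell_\Psi(x)-(a_\Psi(x),g)\big|\leq\sqrt{2L}\,\|a_\Psi(x)\|_\HH\quad\text{for all }\Psi .
\]
So $a_\Psi(x)\mapsto\ell_\Psi(x)-(a_\Psi(x),g)$ is a well defined linear form, of norm at
most $\sqrt{2L}$, on a subspace of $\HH$. By the Riesz theorem it is represented by a vector
$h-g$ of norm at most $\sqrt{2L}$. Thus $\ell_\Psi(x)=(a_\Psi(x),h)$ for all $\Psi$, and
Lemma \ref{parab} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldp}]
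(i) The rate function is good by Corollary \ref{uniq}. Proposition \ref{key} with $g=0$ is
the upper bound for closed sets.

For the lower bound, let $O$ be open, and let $u\in O$ be a parabolic solution with datum
$u_0$ and control $g$. Then $\P^g_n(u^n\in O)\to1$. Otherwise Proposition \ref{key} with
$F=O^c$ and $L=0$ would give a second solution with the same datum and control,
contradicting Corollary \ref{uniq}. Now \eqref{holder} gives
\[
\liminf_{n\to\infty}\eps_n\log\P(u^n\in O)\geq-\frac p2\|g\|_\HH^2 .
\]
Let $p\downarrow1$ and optimize over $u$ and $g$.

(ii) Put $\Lambda_n(z)=-\eps_n\log\E\,e^{-G(u^{n,z})/\eps_n}$ and $\Lambda(z)=\inf(G+I_z)$.
Let $z_m\in\mathcal K$ converge weakly to $z$. Part (i) holds along any sequence
$n_m\to\infty$, with the same proof. Hence Varadhan's lemma \cite[Theorem 4.3.1]{DZ} gives
$\Lambda_{n_m}(z_m)\to\Lambda(z)$. Applied to constant data, it also allows us to choose
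$n_m$ with $|\Lambda_{n_m}(z_m)-\Lambda(z_m)|<1/m$, and so $\Lambda(z_m)\to\Lambda(z)$.
Therefore $\Lambda_{n_m}(z_m)-\Lambda(z_m)\to0$ for every sequence $n_m\to\infty$. Since
every sequence in $\mathcal K$ has a weakly convergent subsequence, (ii) follows.
\end{proof}

\subsection{Further remarks}\label{sec:remarks}

In case (T), \eqref{rate} is the definition used in \cite[Section 2.2.1]{GL}. In case (E)
with $\|\xi_0\|_{L^\infty}\leq M$, the rate function of \cite{GL} is defined with bounded
solutions of \eqref{skel} instead of parabolic ones. The two definitions agree. Bounded
solutions are parabolic by Lemma \ref{energy}. Conversely, $\xi^n$ stays in the closed set
$\{\sup_t\|\xi_t\|_{L^\infty}\leq M\}$, so the lower bound shows that $I_{\xi_0}=\infty$
outside this set.

Theorem \ref{ldp}(ii) and Corollary \ref{uniq} contain the uniform Laplace principles of
\cite{GL}, which concern compact subsets of $L^2$ in case (T) and balls of $L^\infty$ in
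case (E). The extra assumption $\nabla\cdot b\in L^2_tL^r_x$ made there is not needed.

The extension of the Euler LDP to $\xi_0\in L^2$ is left open in \cite{GL}. Theorem \ref{T3}
gives it for any renormalized solutions. We do not discuss here which weak solutions with
unbounded vorticity are renormalized.

\section{Central Limit Theorems}\label{sec:clt}

\subsection{Stochastic transport equation}

We need one estimate on the dual equation, proved in the Appendix.

\begin{lemma}\label{duallem}
Under the assumptions of Theorem \ref{T2}, equation \eqref{dual} has a unique solution
$\psi\in L^2(0,t;C^1)$. If $\varphi=e_k$ and $0\leq\theta<1-\gamma$, then
$\|\psi\|_{L^2(0,t;C^{1+\theta})}\lesssim\<k\>^\theta$, uniformly in $t\leq T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $t$ and $k$, and let $\psi$ solve \eqref{dual} with $\varphi=e_k$. Subtract the equation
for $\bar f$ from \eqref{weak} and test with $P_\kappa\psi$. The drift term is
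\[
\int_0^t\big\<X^n,\nabla\cdot(bP_\kappa\psi)-P_\kappa\nabla\cdot(b\psi)\big\>\,\d r .
\]
It vanishes as $\kappa\to0$, because $P_\kappa\psi\to\psi$ in $L^2_tC^1$ and
$b,\nabla\cdot b\in L^2_{t,x}$. Hence
\[
\<X^n_t,e_k\>=\int_0^t\<f^n_r\nabla\psi_r,\d W^n_r\>.
\]
Both $f^n$ and $\bar f$ are bounded in $L^2$ by $C_b\|f_0\|_{L^2}$. By It\^o's isometry and
Lemma \ref{duallem} with $\theta=0$, $\E|\<X^n_t,e_k\>|^2\lesssim\|f_0\|_{L^2}^2$. The same
bound shows that \eqref{defX} defines a Gaussian variable $X_t$ in $H^{-s}$. Splitting the
frequencies at $N=\eps_n^{-1/d}$, and using $\delta<d/2$,
\begin{equation}\label{lln}
\E\|f^n_t-\bar f_t\|_{H^{-\delta}}^2\lesssim\big(\eps_nN^{d-2\delta}+N^{-2\delta}\big)
\|f_0\|_{L^2}^2=2\eps_n^{2\delta/d}\|f_0\|_{L^2}^2 .
\end{equation}
Now choose $\theta$ with $\delta<\theta<(1-\gamma)\wedge(s-d/2)$, and write
\[
\<X^n_t-X_t,e_k\>=\int_0^t\<(f^n-\bar f)\nabla\psi,\d W^n\>
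-\int_0^t\<\bar f\nabla\psi,\d(W-W^n)\>.
\]
Since $\delta<\alpha$, It\^o's isometry, \eqref{prod1}, \eqref{lln} and Lemma \ref{duallem}
give
\[
\E|\<X^n_t-X_t,e_k\>|^2\lesssim\big(\eps_n^{2\delta/d}\<k\>^{2\theta}+n^{-2\alpha}\big)
\|f_0\|_{L^2}^2\lesssim n^{-2\delta(1-2\alpha/d)}\<k\>^{2\theta}\|f_0\|_{L^2}^2 .
\]
Multiply by $\<k\>^{-2s}$ and sum over $k$.
\end{proof}

\subsection{Stochastic 2D Euler equations}

Here $d=2$, so $\alpha<1$ and $\eps_n\asymp n^{-2(1-\alpha)}$. Constants may depend on
$\|\xi_0\|_{L^2}$. For $0<\beta<\alpha$ and $p\geq2$, put
\[
\tn{\eta}_{p,\beta}=\sup_{t\leq T}\big(\E\|\eta_t\|_{H^{\beta-1}}^p\big)^{1/p}.
\]
Let $B(\zeta,\eta)=\frac12\big[(K*\zeta)\cdot\nabla\eta+(K*\eta)\cdot\nabla\zeta\big]$, and
define
\[
\cB(\zeta,\eta)_t=\int_0^tP_{t-s}B(\zeta_s,\eta_s)\,\d s,\qquad
Z(h,W)_t=-\int_0^tP_{t-s}(\d W_s\cdot\nabla h_s).
\]
The mild forms of the equation for $\Xi^n$ and of \eqref{defXi} are
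\begin{equation}\label{mild}
\Xi^n+\cB(\xi^n+\bar\xi,\Xi^n)=Z(\xi^n,W^n),\qquad\Xi+\cB(2\bar\xi,\Xi)=Z(\bar\xi,W).
\end{equation}

With $u=K*\zeta$ and $v=K*\eta$, we have
$B(\zeta,\eta)=\frac12\,{\rm curl}\,{\rm div}(u\otimes v+v\otimes u)$, by polarization of the
usual identity for $\zeta=\eta$. So \eqref{prod2} bounds $B(\zeta,\eta)$ in $H^{2\beta-3}$,
and \eqref{heat} gives
\begin{equation}\label{bil}
\|P_\tau B(\zeta,\eta)\|_{H^{\beta-1}}\lesssim
\tau^{\beta/2-1}\|\zeta\|_{H^{\beta-1}}\|\eta\|_{H^{\beta-1}} .
\end{equation}
Suppose that $\sup_t\|\zeta_t\|_{L^2}\leq2\|\xi_0\|_{L^2}$ almost surely, and insert the
weight $e^{-\mu t}$ in the definition of $\tn{\cdot}_{p,\beta}$. By \eqref{bil}, the operator
$\cB(\zeta,\cdot)$ then has norm
$\lesssim\int_0^\infty e^{-\mu\tau}\tau^{\beta/2-1}\,\d\tau\lesssim\mu^{-\beta/2}$, which is
below $1/2$ for large $\mu$. Hence ${\rm Id}+\cB(\zeta,\cdot)$ is invertible, and
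\begin{equation}\label{inv}
\tn{\eta}_{p,\beta}\lesssim\tn{\eta+\cB(\zeta,\eta)}_{p,\beta}
\qquad\text{whenever }\tn{\eta}_{p,\beta}<\infty .
\end{equation}
The stochastic convolutions are controlled by the next lemma, proved in the Appendix.

\begin{lemma}\label{conv}
Let $h$ be a predictable process, $p\geq2$ and $0\leq\delta<\alpha-\beta$. Then
\begin{align*}
\tn{Z(h,W)}_{p,\beta}+\tn{Z(h,W^n)}_{p,\beta}
&\lesssim\sup_t\big(\E\|h_t\|_{H^{-\delta}}^p\big)^{1/p},\\
\tn{Z(h,W-W^n)}_{p,\beta}&\lesssim n^{-\delta}\sup_t\big(\E\|h_t\|_{L^2}^p\big)^{1/p}.
\end{align*}
\end{lemma}

In particular, the second equation in \eqref{mild} has a unique solution with
$\tn{\Xi}_{2,\beta}<\infty$. It is therefore the same Gaussian field as in \cite{GL}.

\begin{proof}[Proof of Theorem \ref{T4}]
It suffices to treat $\beta>0$, since the case $\beta=0$ follows by taking $\beta$ small.
For fixed $n$, the process $\Xi^n$ is bounded in $L^2$. So \eqref{mild}, \eqref{inv} and
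Lemma \ref{conv} with $\delta=0$ give
\begin{equation}\label{apriori}
\sup_n\tn{\Xi^n}_{4,\beta'}<\infty\qquad\text{for every }\beta'\in(0,\alpha).
\end{equation}
Since $\xi^n+\bar\xi=2\bar\xi+\sqrt{\eps_n}\,\Xi^n$, the difference $D=\Xi^n-\Xi$ satisfies
\[
D+\cB(2\bar\xi,D)=Z(\xi^n-\bar\xi,W^n)-Z(\bar\xi,W-W^n)-\sqrt{\eps_n}\,\cB(\Xi^n,\Xi^n).
\]
By \eqref{bil} and \eqref{apriori},
$\tn{\cB(\Xi^n,\Xi^n)}_{2,\beta}\lesssim\tn{\Xi^n}_{4,\beta}^2\lesssim1$. Fix
$0<\delta<\min(\alpha-\beta,1-\alpha)$. Then \eqref{inv} and Lemma \ref{conv} give
\[
\tn{D}_{2,\beta}^2\lesssim\sup_t\E\|\xi^n_t-\bar\xi_t\|_{H^{-\delta}}^2+n^{-2\delta}
+n^{-2(1-\alpha)} .
\]
Finally, interpolate between $L^2$ and $H^{\beta'-1}$ and use \eqref{apriori} again:
\[
\E\|\xi^n_t-\bar\xi_t\|_{H^{-\delta}}^2\lesssim\eps_n^{\delta/(1-\beta')}
\asymp n^{-2\delta(1-\alpha)/(1-\beta')}.
\]
Taking $\beta'$ close to $\alpha$ and $\delta$ close to $\min(\alpha-\beta,1-\alpha)$ proves
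the theorem.
\end{proof}

\appendix
\section{Two Linear Estimates}

\begin{proof}[Proof of Lemma \ref{duallem}]
After reversing time in $\psi$ and $b$, equation \eqref{dual} becomes
\[
\psi=P_\cdot\varphi+A\psi,\qquad(A\psi)_r=\int_0^rP_{r-s}\nabla\cdot(b_s\psi_s)\,\d s .
\]
We have $\|\nabla\cdot(b_s\psi_s)\|_{L^p}\lesssim m_s\|\psi_s\|_{C^1}$, where
$m=\|b\|_{L^p}+\|\nabla\cdot b\|_{L^p}$ belongs to $L^q(0,T)$. The kernel
$k_\theta(\tau)=\tau^{-(1+\theta+d/p)/2}$ from \eqref{heat} belongs to $L^{q'}(0,T)$, because
$\theta<1-\gamma$. By the inequalities of H\"older and Young, for $\mu\geq0$,
\[
\|e^{-\mu r}A\psi\|_{L^2C^{1+\theta}}\lesssim
\|e^{-\mu\tau}k_\theta\|_{L^{q'}}\,\|m\|_{L^q}\,\|e^{-\mu r}\psi\|_{L^2C^1}.
\]
The first factor tends to $0$ as $\mu\to\infty$, so $A$ is a contraction on the weighted
space $L^2C^{1+\theta}$ for large $\mu$. This gives existence, uniqueness (take $\theta=0$)
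and $\|\psi\|_{L^2C^{1+\theta}}\lesssim\|P_\cdot\varphi\|_{L^2C^{1+\theta}}$. To conclude,
note that $\|P_re_k\|_{C^{1+\theta}}\lesssim\<k\>^{1+\theta}e^{-4\pi^2|k|^2r}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conv}]
For $0\leq a<1$, $c\geq0$ and $\tau\leq T$, uniformly in $j\in\Z^2$,
\begin{equation}\label{sum}
\sum_{l\neq j}|l-j|^{-2a}|l|^{2c}e^{-8\pi^2|l|^2\tau}
\lesssim\tau^{-c}\sum_{l\neq j}|l-j|^{-2a}e^{-|l|^2\tau}\lesssim\tau^{a-c-1}.
\end{equation}
For the last step, drop the exponential when $|l-j|\leq\tau^{-1/2}$, and use
$|l-j|^{-2a}\leq\tau^a$ otherwise.

The fields $|k|^{-\alpha}\sigma_k$, with $\sigma_k=e_k\,k^\perp/|k|$ and $k\neq0$, form an
orthonormal basis of the complexification of $\cH^\alpha$. The $l$-th Fourier coefficient of
$\sigma_k\cdot\nabla h$ has modulus at most $2\pi|l|\,|\hat h(l-k)|$. Hence
\[
N_a(\tau):=\sum_{k\neq0}|k|^{-2a}\|P_\tau(\sigma_k\cdot\nabla h)\|_{H^{\beta-1}}^2
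\lesssim\sum_j|\hat h(j)|^2\sum_{l\neq j}|l-j|^{-2a}|l|^{2\beta}e^{-8\pi^2|l|^2\tau}.
\]
Using \eqref{sum}, together with $\<j\>^{2\delta}\lesssim|l-j|^{2\delta}+|l|^{2\delta}$ for
$l\neq j$ in the first estimate, we obtain
\[
N_\alpha(\tau)\lesssim\tau^{\alpha-\beta-\delta-1}\|h\|_{H^{-\delta}}^2,\qquad
N_{\alpha-\delta}(\tau)\lesssim\tau^{\alpha-\beta-\delta-1}\|h\|_{L^2}^2 .
\]
The squared Hilbert--Schmidt norm of the integrand at time $s=t-\tau$ is at most
$N_\alpha(\tau)$ for the noises $W$ and $W^n$. For $W-W^n$ it is at most
$n^{-2\delta}N_{\alpha-\delta}(\tau)$. Since $\tau^{\alpha-\beta-\delta-1}$ is integrable, the
Burkholder--Davis--Gundy and Minkowski inequalities, applied for each fixed $t$, give both
claims.
\end{proof}

\end{document}
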